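\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\H{{\mathbb H}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\ee{\varepsilon}
\def\zz{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{adef}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Encoding functions for all complex Markov trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
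\maketitle

\begin{abstract}
Each solution of $x^2+y^2+z^2-xyz=D$ generates a tree of solutions. For rising and progressing trees, whose numbers are real and at least $2$, O'Sullivan showed that one continuous function encodes the whole tree, and that it is differentiable at every irrational. We treat all complex trees. The points of continuity and the irrational points of differentiability of the encoding function are determined exactly, and the second derivative of its real part is computed. Apart from the dihedral trees, the real part is differentiable almost everywhere. This is sharp: for $D=0$ the exceptional set can have Hausdorff dimension $1$. As a consequence, the set of end invariants of an $\SL(2,\C)$ character of the one-holed torus is either the whole circle or has measure zero.
\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{mar}
x^2+y^2+z^2-xyz=D
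\end{equation}
is quadratic in each variable, so one solution leads to infinitely many. When $D=0$, the entries of the positive integer solutions are three times the Markov numbers. Here $x,y,z$ and $D$ will be arbitrary complex numbers.

Following \cite{os}, the {\em Markov tree} $T$ with base triple $(s_0,u_0,t_0)\in\C^3$ has a label $m_q=m(T)_q$ for each $q\in\Q\cap[0,1]$. It starts with $m_0=s_0$, $m_{1/2}=u_0$, $m_1=t_0$. If Farey neighbors $p<p'$ have mediant $q$ and $(m_p,m_q,m_{p'})=(s,u,t)$, then the mediants of $p,q$ and of $q,p'$ get the labels $su-t$ and $ut-s$. All these triples solve \eqref{mar} with the same $D$, the {\em discriminator} of $T$.

O'Sullivan's main theorem \cite[Thm.~1.1]{os} concerns rising and progressing trees, two classes with real labels $\gqs2$. It provides a continuous function $\Phi$ on $[0,1]$ with
\begin{equation}\label{enc}
m_{k/n}=2\cosh\bigl(n\,\Phi(k/n)\bigr)
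\end{equation}
for all reduced $k/n$. This function is strictly convex, linear or strictly concave as $D<4$, $D=4$ or $D>4$. It is differentiable at the irrationals and, if $D\neq4$, has a corner at each rational. He asks what happens without the restriction on the labels. We answer this for every complex tree.

Call $q\in\Q\cap[0,1]$ {\em degenerate} if $m_q^2=D\notin[0,4]$. For $q=0,1$ we require in addition that $|m_{1/2}|\lqs|m_{1-q}|$.

\begin{theorem}\label{A}
For every complex Markov tree there is a function $\Phi:[0,1]\to\C$, with $\Re\Phi\gqs0$, that satisfies \eqref{enc} and is continuous at every point other than the degenerate rationals. These properties determine $L:=\Re\Phi$ uniquely. No function satisfying \eqref{enc} is continuous at a degenerate rational.
\end{theorem}

In particular, every tree with $D\in[0,4]$ has a continuous encoding function. From now on $\Phi$ means the function constructed in Section \ref{s3}.

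Two kinds of tree are special. We call $T$ {\em unitary} if all its labels lie in $[-2,2]$, which is the same as $L\equiv0$. We call it {\em dihedral} if two entries of its base triple vanish. A dihedral tree has only the labels $0$ and $\pm\sqrt D$, so its $L$ vanishes at all irrationals.

\begin{theorem}\label{B}
Let $T$ be a complex Markov tree that is not unitary. Let $\Omega$ be the set of $x\in(0,1)$ that have $L(x)>0$ and are not degenerate rationals.
\begin{enumerate}
\item The set $\Omega$ is open. The function $\Phi$ has both one-sided derivatives at each point of $\Omega$, and they agree at the irrationals.
\item On $\Omega$, the distributional second derivative of $L$ is the locally finite measure
\begin{equation}\label{curv}
L''=\sum_{k/n\in\Omega} n\log\left|\frac{m_{k/n}^2-D}{m_{k/n}^2-4}\right|\cdot\delta_{k/n}.
\end{equation}
\item At every other point of $(0,1)$, the function $L$ is not differentiable.
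\end{enumerate}
\end{theorem}

So the irrationals where differentiability fails are exactly those in the zero set
$$\zz:=\{x\in[0,1] : L(x)=0\}.$$
Most of our work goes into finding how large this set can be.

\begin{theorem}\label{C}
If a complex Markov tree is neither unitary nor dihedral, then $\zz$ has Lebesgue measure zero. Hence $\Omega$ has full measure and $\Phi$ is differentiable almost everywhere.
\end{theorem}

Both exclusions are necessary. One might hope to replace measure zero by a bound on the dimension, but this fails already for Markov's own equation.

\begin{theorem}\label{Dim}
There is an $\ee_0>0$ with the following property. For every tree with $D=0$ whose base triple has Euclidean norm in $(0,\ee_0]$, the set $\zz$ has measure zero and Hausdorff dimension $1$.
\end{theorem}

We do not know whether the dimension is less than $1$ for all trees in Theorem \ref{C} with $D\neq0$.

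For $D=0$ and labels $>2$, the encoding function goes back to McShane and Rivin \cite{mr} and Fock \cite{fo}; see also \cite{sv}. The jumps in \eqref{curv} were found in that case by Hines \cite{hi}, and for all rising and progressing trees in \cite{os}. Complex trees were studied by Bowditch \cite{bo} and by Tan, Wong and Zhang \cite{twz}. The irrational points of $\zz$ are their irrational {\em end invariants}, and they prove in \cite[Thm.~1.2]{twz} that the set of end invariants has empty interior outside the unitary and dihedral cases. Recently Ghazouani and Martin-Baillon \cite{gm} described this set, for generic $\SL(2,\R)$ characters, as the zero set of a Lyapunov exponent, and showed that it is empty or a Cantor set. These results are topological, while Theorems \ref{C} and \ref{Dim} are metric. The proof of Theorem \ref{C} for $0\lqs D<4$ adapts an inequality of Kim, Wan and Zhang \cite{kwz} for the energy of harmonic maps.

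We list three consequences, proved in Section \ref{s8}.

\vskip 3mm\noindent
$\bullet$ {\bf Real trees.} The three shapes found in \cite{os} persist almost everywhere.

\begin{cor}\label{real}
Let $T$ be a real tree that is neither unitary nor dihedral. On an open set of full measure, $L$ is locally strictly convex if $D<4$, locally linear if $D=4$, and locally strictly concave if $D>4$.
\end{cor}

\noindent
$\bullet$ {\bf End invariants.} It is suggested in \cite[Sect.~1]{twz}, with general surfaces in mind, that the end invariants always have zero or full measure. For the one-holed torus this is true.

\begin{cor}\label{ends}
The set of end invariants of an $\SL(2,\C)$ character of the one-holed torus is either all of $\mathbb P^1(\R)$ or a null set. In the second case it can have Hausdorff dimension $1$.
\end{cor}

\noindent
$\bullet$ {\bf Sturmian operators.} Let $H_{\alpha,V}$ act on $\ell^2(\Z)$ by
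$$H_{\alpha,V}\psi(n)=\psi(n+1)+\psi(n-1)+V\,1_{[1-\alpha,1)}(n\alpha\bmod1)\,\psi(n).$$
For real $V\neq0$ and a fixed irrational $\alpha$, its spectrum is a null set \cite{bist}. We obtain the counterpart for a fixed energy.

\begin{cor}\label{sturm}
For every real $V\neq0$ and every real $E$, the set of $\alpha\in[0,1]$ for which $E$ lies in the spectrum of $H_{\alpha,V}$ has measure zero.
\end{cor}

\section{Preliminaries}

For $z\in\C$ let $\lambda_z$ be a root of $X^2-zX+1$ with $|\lambda_z|\gqs1$, and put $\rho(z):=\log|\lambda_z|$. The function $\rho$ is continuous and vanishes exactly on $[-2,2]$. We have
\begin{equation}\label{lam}
|z|/2\lqs|\lambda_z|\lqs|z|+1,\qquad |\Im z|\lqs2\sinh\rho(z),\qquad \lambda_z=z\bigl(1+O(|z|^{-2})\bigr)\quad(z\to\infty).
\end{equation}
At rationals, \eqref{enc} forces the value $L(k/n):=\rho(m_{k/n})/n$, and we take this as the definition. We write $n_q$ for the denominator of $q$, and $|Y|$ for the Lebesgue measure of a set $Y$.

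\subsection{Farey intervals}

A {\em Farey interval} is an interval $I=[a/b,c/d]\subseteq[0,1]$ with $bc-ad=1$. The mediant cuts it into two {\em children}, and its {\em depth} is the number of cuts needed to reach it from $[0,1]$. Its {\em triple} $\chi(I)$ lists the labels of its left endpoint, mediant and right endpoint. The triples of the children are given by the polynomial automorphisms
\begin{equation}\label{maps}
(s,u,t)\mapsto(s,su-t,u),\qquad (s,u,t)\mapsto(u,ut-s,t).
\end{equation}
Let $T_I$ be the tree with base $\chi(I)$, and define $\mu_I:[0,1]\to I$ by
$$\mu_I(x):=\frac{a(1-x)+cx}{b(1-x)+dx}.$$
Every rational $q\in I$ has the reduced form $(ia+jc)/(ib+jd)$ with $i,j\gqs0$ coprime. Its {\em height} in $I$ is $h=i+j$. Then $q=\mu_I(j/h)$ and $m(T)_q=m(T_I)_{j/h}$.

Call $I$ {\em balanced} if $1/2\lqs b/d\lqs2$. In that case
\begin{equation}\label{dis}
|I|/2\lqs\mu_I'(x)\lqs2|I|.
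\end{equation}
An interval of depth at least $2$ is balanced exactly when the last two steps leading to it go in opposite directions. So every $\mu_I$ maps such intervals to balanced intervals.

Let $\alpha=[0,a_1,a_2,\dots]$ be irrational, with convergent denominators $v_n\gqs2^{(n-1)/2}$. The numbers sharing its first $n$ coefficients fill out the {\em cylinder} $I_n(\alpha)$. This is a balanced Farey interval with denominators $v_n$, $v_n+v_{n-1}$ and depth $S_n(\alpha):=a_1+\dots+a_n$. By \eqref{dis},
\begin{equation}\label{tail}
|\{\alpha : a_n\gqs K\}|\lqs2/K\qquad(n,K\gqs1).
\end{equation}

\subsection{Tree numbers at Farey neighbors}

Let $p\in\Q\cap[0,1]$ have denominator $n$ and label $u$. A {\em side} of $p$ is the sequence $p_0,p_1,\dots\to p$ of its Farey neighbors on the left, or on the right. Their denominators are $n_j=n_0+jn$ with $1\lqs n_0\lqs n$. The points $0$ and $1$ have one side. Any other $p$ has two sides $(p_j)$ and $(p_j')$, and is the mediant of its {\em parents} $p_0,p_0'$.

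Put $y_j:=m_{p_j}$ and let $J_j$ be the Farey interval between $p_j$ and $p_{j+1}$. Up to reversal,
$$\chi(J_j)=(y_j,\ y_jy_{j+1}-u,\ y_{j+1}).$$
We have $y_{j+1}=uy_j-y_{j-1}$ and $y_j^2-uy_jy_{j+1}+y_{j+1}^2=D-u^2$. Therefore
\begin{alignat}{3}
y_j&=f\lambda_u^j+g\lambda_u^{-j},&\qquad fg&=\frac{u^2-D}{u^2-4},&\qquad&\text{if } u\neq\pm2,\label{fg}\\
y_j&=(\pm1)^j(y_0+j\beta),&\beta^2&=D-4,&&\text{if } u=\pm2.\label{par}
\end{alignat}
If there is a second side, its labels continue the same recurrence as $y_{-1},y_{-2},\dots$. So its leading coefficient in \eqref{fg} is $f'=\lambda_ug$.

\begin{adef}
A side of $p$ is {\em neutral} if $u\in[-2,2]$. Otherwise it is {\em expanding} if $f\neq0$ and {\em contracting} if $f=0$.
\end{adef}

By \eqref{fg}, a rational is degenerate exactly when it has a contracting side.

\subsection{Tree number bounds}

The arguments here are of the kind used in \cite{bo,twz} and, for trace maps, in \cite{bist}.

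\begin{lemma}\label{up}
If the entries of $\chi(I)$ have modulus at most $M-1$, then $L(q)\lqs(\log M)/\min(b,d)$ for all rational $q\in I$.
\end{lemma}
\begin{proof}
We claim that $|m_q|\lqs M^h-1$ at height $h$. This holds for $h\lqs2$. Any further label is $st-r$, where $s,t,r$ have heights $h_1,h_2,|h_1-h_2|$ with $h_1+h_2=h$. The claim follows by induction, since
$$(M^{h_1}-1)(M^{h_2}-1)+M^{|h_1-h_2|}-1\lqs M^h-1.$$
Now use \eqref{lam} and $n_q\gqs h\min(b,d)$.
\end{proof}

\begin{adef}
A Farey interval with triple $(s,u,t)$ is {\em rising} if $|s|,|t|>2$ and $|u|>|st|/2$.
\end{adef}

\begin{lemma}\label{climb}
Let $I$ be rising, with $\nu:=\min(|s|,|t|)$. Then its children are rising. A rational $q\in I$ of height $h$ has
$$|m_q|\gqs2(\nu/2)^h,\qquad L(q)\gqs\log(\nu/2)/\max(b,d).$$
\end{lemma}
\begin{proof}
We have $|u|>|s|,|t|$. So $|t|<|su|/2$ and $|su-t|>|su|/2$, and likewise for the right child. The bounds follow by induction and \eqref{lam}.
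\end{proof}

Note that $J_j$ is rising as soon as $|y_j|,|y_{j+1}|>\max(2,|u|)$. On an expanding side this holds for all large $j$.

\begin{lemma}\label{dich}
\begin{enumerate}
\item If no child or grandchild of $I$ is rising, then $\chi(I)$ is bounded in terms of $D$.
\item If an irrational $\alpha$ lies in no rising interval, then it lies in infinitely many Farey intervals whose triples have a common bound.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a label {\em small} if its modulus is at most $2$. By \eqref{mar}, a triple with two small entries is bounded in terms of $D$.

(i) Let $\chi(I)=(s,u,t)$. If $|u|,|s|>2$ and $|s|\gqs|t|$ then the left child is rising, and symmetrically on the right. So either $s,t$ are both small, or $u$ is small. In the second case the same reasoning, applied to $(s,su-t,u)$, shows that this triple has two small entries. Either way $\chi(I)$ is bounded.

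(ii) Follow the nested Farey intervals containing $\alpha$. At each step an endpoint with some label $r$ is dropped. If the new endpoints have labels $s,t$, then $r$ is replaced in the triple by $u=st-r$. If $s,t$ are not small then $|u|\lqs|st|/2\lqs|r|$, as the new interval is not rising.

If eventually no endpoint is small, the triples therefore stay bounded. Otherwise a small $r$ is dropped infinitely often, because $\alpha$ is irrational. Each time $s$ or $t$ must also be small, and the preceding triple has two small entries.
\end{proof}

\subsection{Unitary and dihedral trees}

We recall some classical facts of Fricke; see \cite{go}. Every base triple equals $(\tr A,\tr AB,\tr B)$ for some $A,B\in\SL(2,\C)$. The commutator has trace $D-2$, and if $D\neq4$ the pair is unique up to conjugation. The triples of pairs in $\SU(2)$ form the set
$$\mathcal U:=\{\chi\in[-2,2]^3 : D(\chi)\lqs4\},$$
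on which $0\lqs D\lqs4$. Attach $(A,B)$ to $[0,1]$, and if $(U,V)$ is attached to an interval, attach $(U,UV)$ and $(UV,V)$ to its children. The pair $(U_I,V_I)$ attached to $I$ then has the triple $\chi(I)$.

\begin{lemma}\label{uni}
A tree is unitary if and only if one, and then each, of its triples lies in $\mathcal U$. A tree with no rising interval is unitary or dihedral.
\end{lemma}
\begin{proof}
If $\chi(I)\in\mathcal U$ we may take $U_I,V_I\in\SU(2)$. They generate the same group as $A,B$, so all triples lie in $\mathcal U$ and the tree is unitary.

Conversely, suppose all labels are real with $M:=\sup|m_q|\lqs2$. We claim that each label $u$ satisfies
\begin{equation}\label{cl}
D-u^2\lqs M^2(2-|u|).
\end{equation}
For $|u|=2$ this follows from \eqref{par}. Otherwise write $|u|=2\cos\theta$ with $0<\theta\lqs\pi/2$. By \eqref{fg}, $y_j^2=4fg\cos^2(j\theta+\psi)$ for some real $\psi$. Some $j\theta+\psi$ is within $\theta/2$ of $\pi\Z$, so $M^2\gqs fg(2+|u|)$, which is \eqref{cl}. Letting $|u|\to M$ gives $D\lqs3M^2-M^3\lqs4$.

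Now suppose there is no rising interval, and hence no expanding side. If some $p\in(0,1)$ has $m_p\notin[-2,2]$, then $f=g=0$ and both parents of $p$ have label $0$. The maps \eqref{maps} permute the triples with two zero entries, so the tree is dihedral. Otherwise $T_{[1/3,1/2]}$ is unitary, and so is $T$.
\end{proof}

\begin{lemma}\label{near}
Let $\chi_*\in\mathcal U$ have discriminator $<4$. Every $\chi\in\C^3$ near $\chi_*$ is the triple of a pair $U,V$ whose operator norms satisfy $\|U^{\pm1}\|,\|V^{\pm1}\|\lqs1+O(\|\Im\chi\|)$.
\end{lemma}
\begin{proof}
For $\chi=(s,u,t)$ we have $(4-s^2)(4-t^2)=(st-2u)^2+4(4-D)$, so $s^2<4$ at $\chi_*$. Put $\sigma=\sqrt{4-s^2}$, $\beta=(st-2u)/(2\sigma)$, $\kappa=\sqrt{4-D}/\sigma$ and
$$U=\frac12\begin{pmatrix}s+i\sigma&0\\0&s-i\sigma\end{pmatrix},\qquad V=\begin{pmatrix}t/2+i\beta&\kappa\\-\kappa&t/2-i\beta\end{pmatrix}.$$
This pair lies in $\SL(2,\C)$ and has triple $\chi$. It is holomorphic near $\chi_*$ and unitary for real $\chi$.
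\end{proof}

\section{The encoding function $\Phi$}\label{s3}

\subsection{Choosing the logarithms}

We will put $\Phi(q):=R(q)/n_q$, where $R(q)$ is a logarithm of $\lambda_{m_q}$. Any choice gives \eqref{enc} and $\Re\Phi=L$. For $q\in(0,1)$ with parents $q_0,q_0'$, set
$$\Delta(q):=R(q)-R(q_0)-R(q_0').$$
Take principal values for $R(0)$ and $R(1)$, and choose $R(1/2)$ with $|\Im\Delta(1/2)|\lqs\pi$. Every other $q$ is uniquely of the form $p_j$ with $j\gqs2$, where $p$ is its parent of smaller denominator. By induction on $n_q$, choose $R(q)$ so that
\begin{equation}\label{rule}
\begin{aligned}
|\Im\Delta(p_j)|&\lqs\pi&&\text{if this side of $p$ is expanding},\\
|\Im(\Delta(p_2)+\dots+\Delta(p_j))|&\lqs\pi&&\text{otherwise}.
\end{aligned}
\end{equation}
In all cases $|\Im\Delta|\lqs2\pi$.

Write $\theta:=\Im R$, and let $\ell_I$ be the affine function agreeing with $\Phi$ at the endpoints of $I$. For $q=(ia+jc)/(ib+jd)$, induction gives $|\theta(q)-i\theta(a/b)-j\theta(c/d)|\lqs2\pi(i+j-1)$. Hence
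\begin{equation}\label{im}
|\Im(\Phi(q)-\ell_I(q))|\lqs2\pi/\min(b,d)\qquad(q\in\Q\cap I).
\end{equation}

\subsection{Regular intervals}

Call a Farey interval {\em regular} if $\sum n_q|\Delta(q)|<\infty$, the sum being over its interior rationals.

\begin{lemma}\label{reg}
On a regular interval, $\Phi$ extends to a Lipschitz function. It has one-sided derivatives everywhere, and they agree at irrationals. Its second derivative is a finite measure carried by $\Q$.
\end{lemma}
\begin{proof}
Let $H_q$ be the tent function supported between the parents of $q$, with peak $1/n_q$ at $q$. Its slopes are at most $n_q$ in absolute value, and $H_q''$ consists of three atoms at rationals, of total variation $2n_q$. At $q$, the value of $\Phi$ exceeds the linear interpolation between the parents by $\Delta(q)/n_q$. So, by induction on the depth,
$$\Phi=\ell_I+\sum_q\Delta(q)H_q$$
on $\Q\cap I$. All the claims follow by dominated convergence.
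\end{proof}

\begin{lemma}\label{reg2}
An irrational that lies in a rising interval lies in a regular interval. If $(p_j)$ is an expanding side of $p$, then the interval between $p_j$ and $p$ is regular for large $j$.
\end{lemma}
\begin{proof}
Implied constants depend only on $D$ until the last paragraph. Let $I$ be rising, with triple $(s,u,t)$ and $\nu=\min(|s|,|t|)$ large. As in Zagier's lemma \cite[Lemma 2]{za} and \cite[Sect.~3.2]{os}, we compare with the case $D=4$. The roots of $X^2-stX+s^2+t^2-4$ are
$$u_1=\lambda_s\lambda_t+(\lambda_s\lambda_t)^{-1},\qquad r_1=\lambda_s/\lambda_t+\lambda_t/\lambda_s,$$
so $(u-u_1)(u-r_1)=D-4$. As $|r_1|\lqs|st|/4$ and $|u|>|st|/2$, we get $u-u_1=O(|st|^{-1})$. By \eqref{lam},
$$\lambda_u=\lambda_s\lambda_t\bigl(1+O(|st|^{-2})\bigr).$$
By Lemma \ref{climb}, the side of each endpoint that faces into $I$ is expanding. So the first rule in \eqref{rule} applies, and $\Delta=O(|st|^{-2})$ at the mediant.

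Apply this to all Farey subintervals of $I$. By Lemma \ref{climb}, an interior $q$ of height $h$ has $\Delta(q)=O((\nu/2)^{-2h})$. There are at most $h$ such $q$, and $n_q\lqs h(b+d)$. Hence, summing over the interior of $I$,
\begin{equation}\label{sum}
\sum n_q|\Delta(q)|=O\bigl((b+d)\nu^{-4}\bigr).
\end{equation}
This proves the first claim, since $\nu\to\infty$ along the Farey intervals shrinking to the irrational.

On an expanding side, $|y_j|$ grows exponentially and $n_j$ linearly. So the bounds \eqref{sum} for the intervals $J_j$ are summable. Also $\Delta(p_j)=O(|\lambda_{m_p}|^{-2j})$ by \eqref{lam}, \eqref{fg} and \eqref{rule}. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We first show that $\Phi$ has a limit along the rationals at each irrational $\alpha$. If $\alpha$ lies in a rising interval, use Lemmas \ref{reg} and \ref{reg2}.

Otherwise follow the Farey intervals containing $\alpha$, along which $\min(b,d)\to\infty$. Lemmas \ref{up} and \ref{dich}(ii) show that $L(q)\to0$ as $q\to\alpha$. The slope of $\Im\ell_I$ is $\sigma=b\,\theta(c/d)-d\,\theta(a/b)$. Passing to the left child changes $\sigma$ by at most $2\pi b$ and increases $bd$ by $b^2$. For the right child these amounts are $2\pi d$ and $d^2$. Hence $\sigma/(bd)\to0$. Since $|I|=1/(bd)$, \eqref{im} shows that the oscillation of $\Im\Phi$ on $\Q\cap I$ tends to $0$.

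Define $\Phi(\alpha)$ as this limit. Then $\Phi$ is continuous at the irrationals, and $L$ is uniquely determined. At a rational $p$ it is enough to take one-sided limits along the rationals, and there are three cases.

On an expanding side, $\Phi$ is continuous at $p$ by Lemmas \ref{reg} and \ref{reg2}.

On a neutral side, $y_j=O(j)$. By Lemma \ref{up}, $L=O(j^{-1}\log j)$ on $J_j$, and so $L\to0=L(p)$. By \eqref{rule}, $\theta(p_j)=j\theta(p)+O(1)$, so that $\Im\Phi(p_j)\to\Im\Phi(p)$. Applying \eqref{im} to $J_j$ gives continuity on this side.

On a contracting side the triples $\chi(J_j)$ are bounded. So $L\to0$, while $L(p)>0$. Any function satisfying \eqref{enc} has real part $\pm L$ at each rational, and is therefore discontinuous at $p$.
\end{proof}

The proof, with Lemma \ref{climb}, also shows that for irrational $\alpha$,
\begin{equation}\label{pos}
L(\alpha)>0\iff\alpha\text{ lies in a rising interval}.
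\end{equation}

\begin{ex}
The tree with base $(1,5/2,2)$ has $D=25/4$, so $1/2$ is degenerate. The labels on its left side are $2^{-j}$, and $L$ jumps there from $0$ to $\frac12\log2$.
\end{ex}

\begin{ex}
If $D=4$, the base triple can be written $(2\cosh\xi,2\cosh(\xi+\eta),2\cosh\eta)$. Taking $A$ and $B$ diagonal, we find
\begin{equation}\label{four}
L(x)=|\Re((1-x)\xi+x\eta)|.
\end{equation}
\end{ex}

\section{Differentiability}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{pos} and Lemma \ref{reg2}, each point of $\Omega$ has a neighborhood made of one regular interval, or of two if the point is rational. So Lemma \ref{reg} gives (i), and shows that $L''$ is a locally finite measure carried by $\Q$.

Its mass at $p=k/n$ is the jump of $L'$ there. Let $u=m_p$ and let $(p_j)$ be the left side. As $p-p_j=1/(nn_j)$, \eqref{lam} and \eqref{fg} give
$$\frac{L(p)-L(p_j)}{p-p_j}=n_j\rho(u)-n\rho(y_j)\to n_0\rho(u)-n\log|f|.$$
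In the same way the right derivative is $-n_0'\rho(u)+n\log|f'|$. Since $n_0+n_0'=n$ and $f'=\lambda_ug$, the jump is $n\log|fg|$. This proves (ii).

For (iii), the function $L$ is discontinuous at degenerate rationals. So suppose that $L$ is differentiable at a zero in $(0,1)$. The derivative is then $0$, and we must show that $T$ is unitary.

{\bf Rational zeros.} Let the zero be $p=k/n$, and fix one of its sides, which is neutral. A rational $q$ of height $h$ in $J_j$ has $|q-p|=h/(nn_q)$. For fixed $h$ it follows that $\rho(m_q)=n_qL(q)\to0$ as $j\to\infty$. In particular $y_j$ is bounded. By \eqref{fg} and \eqref{par}, $\chi(J_j)\to\chi(J_0)$ along a subsequence. So $\rho$ vanishes on all labels of $T_{J_0}$, and $T$ is unitary by Lemma \ref{uni}.

{\bf Irrational zeros.} Let the zero be $\alpha$, and put $I_n=I_n(\alpha)$. A rational of height $h$ in $I_n$ has denominator at most $2hv_n$ and lies within $v_n^{-2}$ of $\alpha$. So for each fixed rational $x$,
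\begin{equation}\label{small}
\rho\bigl(m(T_{I_n})_x\bigr)=o(1/v_n).
\end{equation}
Thus, along a subsequence, $\chi(I_n)$ converges to the base $\chi_*$ of a unitary tree, and $0\lqs D\lqs4$. If $D=4$, then \eqref{four} gives $L\equiv0$.

If $D<4$, then $\Im\chi(I_n)=o(1/v_n)$ by \eqref{lam} and \eqref{small}. By Lemma \ref{near} we may conjugate, for each $n$, so that $U_{I_n}^{\pm1}$ and $V_{I_n}^{\pm1}$ have norm $1+o(1/v_n)$. For any $I=[a/b,c/d]$, each of $A$ and $B$ is a word with at most $d$ letters $U_I^{\pm1}$ and at most $b$ letters $V_I^{\pm1}$. This follows by induction on the depth, from $V=U^{-1}(UV)$ and $U=(UV)V^{-1}$. For $I_n$ we have $b+d\lqs3v_n$, so our conjugates of $A$ and $B$ have norm $1+o(1)$. But $m_q$ is the trace of a word of length $n_q$ in $A$ and $B$. Hence $L(q)\lqs\log\max(\|A\|,\|B\|)\to0$ for each $q$, and $T$ is unitary.
\end{proof}

\section{The zero set when $D\notin[0,4]$}

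We begin with a reduction that is valid for all $D$. Let $\mathcal X_D$ be the set of base triples of unitary or dihedral trees with discriminator $D$. It lies in $\mathcal U$ if $D\in[0,4]$. Otherwise it consists of the six permutations of $(0,0,\pm\sqrt D)$.

\begin{lemma}\label{dens}
For almost every $\alpha\in\zz$ we have $\dist(\chi(I_n(\alpha)),\mathcal X_D)\to0$.
\end{lemma}
\begin{proof}
Let $\alpha$ be an irrational Lebesgue density point of $\zz$. Rising intervals miss $\zz$. So by \eqref{dis}, for each fixed Farey interval $J$, the interval $\mu_{I_n(\alpha)}(J)$ is rising for only finitely many $n$. By Lemma \ref{dich}(i) the triples $\chi(I_n(\alpha))$ are bounded. Being rising is an open condition, so the tree of any limit point has no rising interval. Now apply Lemma \ref{uni}.
\end{proof}

When $D\notin[0,4]$ we must rule out convergence to a dihedral triple. Near such a triple the gaps in $\zz$ become small, but we will see that they shrink too slowly.

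\begin{prop}\label{dih}
If $D\notin[0,4]$ and $T$ is not dihedral, then $|\zz|=0$.
\end{prop}
\begin{proof}
Constants here may depend on $T$. Put $\ee(I):=\min(1,\dist(\chi(I),\mathcal X_D))>0$. The maps \eqref{maps} and their inverses permute $\mathcal X_D$ and are Lipschitz near it. So $\ee$ changes by a bounded factor from an interval to a child, and
\begin{equation}\label{slow}
\log\bigl(2/\ee(I_n(\alpha))\bigr)\ll S_n(\alpha)\qquad(n\gqs1).
\end{equation}
Fix a small $\ee_1>0$. Let $\mathcal B$ be the family of balanced intervals $I$ that meet $\zz$ and have $\ee(I)\lqs\ee_1$.

{\bf A gap in each $I\in\mathcal B$.} Choose $I'$, equal to $I$ or to a child of $I$, whose triple $(s,u,t)$ has $u$ near $\pm\sqrt D$. Let $p$ be its mediant. Since $u^2-D=stu-s^2-t^2$, we have $|s|+|t|\gg\ee(I)$. The two sides of $p$ have leading coefficients
$$f=\frac{\lambda_us-t}{\lambda_u-\lambda_u^{-1}},\qquad f'=\frac{\lambda_ut-s}{\lambda_u-\lambda_u^{-1}}.$$
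Here $|\lambda_u|$ is bounded, and bounded away from $1$, so one of these is $\gg\ee(I)$ in modulus. On that side $J_j$ is rising for all $j\gqs j_0$, where $j_0\ll\log(2/\ee(I))$. Let $G(I)$ be the union of these $J_j$. As $\mu_I^{-1}(p)$ is $1/3$, $1/2$ or $2/3$, \eqref{dis} gives
\begin{equation}\label{gap}
|G(I)|\gg\frac{|I|}{\log(2/\ee(I))}.
\end{equation}

{\bf The gaps have bounded overlap.} Given an irrational $x$ in some gap, take the largest $I\in\mathcal B$ with $x\in G(I)$, say $x\in J_j$. Every member of $\mathcal B$ containing $x$ meets $\zz$, and so strictly contains $J_j$. The Farey subintervals of $I$ that do this are $I$, $I'$ and the intervals between $p$ and $p_i$ for $0\lqs i\lqs j$. These last are not balanced when $i\gqs2$. So $x$ lies in at most four of the gaps, and
\begin{equation}\label{four2}
\sum_{I\in\mathcal B}|G(I)|\lqs4.
\end{equation}

{\bf Conclusion.} Suppose $|\zz|>0$. By Lemma \ref{dens} there are $N\gqs1$ and a set $Y$ of positive measure such that $I_n(\alpha)\in\mathcal B$ for all $\alpha\in Y$ and $n\gqs N$. Then \eqref{slow}--\eqref{four2} give
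$$\sum_{n\gqs N}\int_Y\frac{d\alpha}{S_n(\alpha)}<\infty.$$
By \eqref{tail}, we have $a_1,\dots,a_n\lqs n^2$ outside a set of measure $2/n$, and $\int_0^1\min(a_j,n^2)\,d\alpha\ll\log n$. So for a large constant $C$ and all large $n$, Markov's inequality gives $S_n\lqs Cn\log n$ on at least half of $Y$. Since $\sum1/(n\log n)$ diverges, this is a contradiction.
\end{proof}

\section{The zero set when $0\lqs D<4$}

Now we must rule out convergence to $\mathcal U$. The group $\SL(2,\C)$ acts on hyperbolic space $\H^3$. A matrix $U$ moves every point by at least $2\rho(\tr U)$, and it moves the fixed point of $\SU(2)$ by $2\log\|U\|$. We measure how far the pair attached to $I$ is from being unitary by
$$\delta(I):=\inf_{o\in\H^3}\max\bigl(\dist(o,U_Io),\dist(o,V_Io)\bigr).$$
The plan is to build a positive superharmonic function on the upper half plane that is large above each interval where $\delta$ is small.

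\subsection{Sections of small energy}

Let $\Sigma$ be the torus $\R^2/\Z^2$ with $0$ removed. Two straight loops through a common point, with vectors $(1,0)$ and $(1,1)$, freely generate $\pi_1(\Sigma)$. Sending them to $A$ and $B$ defines a flat bundle over $\Sigma$ with fiber $\H^3$. Its sections are the equivariant maps from the universal cover to $\H^3$. By Nielsen's theorem, a basis of $\pi_1(\Sigma)$ is determined up to conjugation by its image in $\Z^2$. So for $I=[a/b,c/d]$, straight loops with vectors $(b,a)$ and $(d,c)$ have holonomies $U_I$ and $V_I$, up to simultaneous conjugation.

In this subsection and the next assume $0<D<4$. The holonomy $K$ around the puncture has trace in $(-2,2)$, and so fixes a point $z_*\in\H^3$. We regard $z_*$ as a flat section near the puncture, chosen once for all $I$.

\begin{lemma}\label{test}
If $\delta(I)<\ee\lqs1$, there is a Lipschitz section $w$ over $\Sigma$ that equals $z_*$ near the puncture and has
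$$\int_\Sigma|\partial_{(b,a)}w|^2+|\partial_{(d,c)}w|^2\lqs C_0\,\ee,$$
for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
After a change of coordinates in $\SL(2,\Z)$, the two vectors are $(1,0)$ and $(0,1)$. The boundary of the square $[-\frac12,\frac12]^2$ projects to two such loops. Choose $o$ moved less than $\ee$ by both holonomies, and let $w$ run along geodesic segments between translates of $o$ on these loops.

Parametrize the boundary at constant speed by $P(\theta)$, $\theta\in\R/\Z$, and the punctured square by $e^{-h}P(\theta)$ with $h\gqs0$. Up to an absolute factor, our integral is the Dirichlet integral in $(\theta,h)$. The values at $h=0$ lift to a path $\gamma$ of speed at most $4\ee$, with $\gamma(\theta+1)=K\gamma(\theta)$.

Let $r_0$ be the least distance from $\gamma$ to $z_*$. For $0\lqs t\lqs r_0$, let $\gamma_t$ be the radial projection of $\gamma$ to the sphere of radius $r_0-t$ about $z_*$. This projection commutes with $K$. Since $\sinh(r_0-t)\lqs e^{-t}\sinh r_0$, the speed of $\gamma_t$ is at most $4\ee e^{-t}$. Also $\dist(\gamma(\theta),\gamma_0(\theta))\lqs4\ee$, because $\dist(\gamma(\theta),z_*)$ has period $1$.

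For $0\lqs h\lqs1$ let $w$ be the geodesic homotopy from $\gamma$ to $\gamma_0$. By convexity of the distance function this costs at most $32\ee^2$. Next let $w=\gamma_t$ at $h=1+(e^t-1)/\ee$. Then $dt/dh=\ee e^{-t}$, and the cost is at most
$$\int17\ee^2e^{-2t}\,dh=17\ee\int_0^{r_0}e^{-t}\,dt\lqs17\ee.$$
For larger $h$ let $w=z_*$.
\end{proof}

\subsection{A superharmonic function}

Let $\Sigma_r$ be the torus with the open disc of a small radius $r$ about $0$ removed. For $\tau$ with $y:=\Im\tau>0$, put $X:=\partial_1+\tau\partial_2$ and
$$Q(\tau):=\min_w\int_{\Sigma_r}|Xw|^2,$$
the minimum being over Lipschitz sections equal to $z_*$ on $\partial\Sigma_r$. Here
$$|Xw|^2=|\partial_1w+(\Re\tau)\partial_2w|^2+y^2|\partial_2w|^2$$
is the energy density of $w$ for a flat metric depending on $\tau$.

We use the standard solution of the Dirichlet problem. {\em Over a compact connected Riemannian surface with nonempty smooth boundary, a flat $\H^3$-bundle has a unique harmonic section with given smooth boundary values. It is smooth up to the boundary and minimizes the energy.} This is Hamilton's theorem \cite{ha} in its form for bundles; see \cite{do} and \cite[Sect.~7]{cjy}. The curvature is negative, so the Jacobi operator with zero boundary values is invertible. By the implicit function theorem the minimizer depends smoothly on $\tau$.

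For closed surfaces, the analog of the next result is \cite[Thm.~0.1]{kwz}, which strengthens a theorem of Toledo \cite{to}. We give a direct proof of the version with boundary that we need.

\begin{prop}\label{super}
If $T$ is not unitary, then $F(\tau):=y/Q(\tau)$ is positive and superharmonic.
\end{prop}
\begin{proof}
We have $Q>0$, since $A$ and $B$ have no common fixed point. Extend the metric $\langle\,,\rangle$ of $\H^3$ complex bilinearly. Write $(\xi,\eta):=\int_{\Sigma_r}\langle\xi,\bar\eta\rangle$, with norm $\|\cdot\|$. Let $w$ be the minimizer, so that $\nabla_{\bar X}Xw=\nabla_X\bar Xw=0$, and put
$$w_2:=\partial_2w,\qquad W:=\partial_\tau w,\qquad P:=\nabla_XW.$$
As $W$ vanishes on the boundary, we may integrate by parts against it. The harmonic equation gives
\begin{equation}\label{first}
(Xw,P)=0,\qquad Q_\tau=(w_2,Xw),\qquad\text{and so}\quad\Im Q_\tau=-y\|w_2\|^2.
\end{equation}
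Differentiating $Q_\tau=\int\langle w_2,\bar Xw\rangle$ again,
\begin{equation}\label{second}
Q_{\tau\bar\tau}=\int\langle\nabla_2\overline W,\bar Xw\rangle+\int\langle w_2,w_2+\overline P\rangle=\|w_2\|^2+2(w_2,P).
\end{equation}
Here the first integral was integrated by parts twice, using $\nabla_2\bar Xw=\nabla_{\bar X}w_2$.

Now apply $\nabla_\tau$ to $\nabla_{\bar X}Xw=0$. We have $[\partial_\tau,\bar X]=0$ and $\nabla_\tau Xw=w_2+P$. With the curvature tensor $\mathcal R(\xi,\eta)\zeta=\langle\xi,\zeta\rangle\eta-\langle\eta,\zeta\rangle\xi$ of $\H^3$, this gives
$$\nabla_{\bar X}(w_2+P)+\mathcal R(W,\bar Xw)Xw=0.$$
Pair this with $\overline W$ and integrate to get
$$(w_2,P)+\|P\|^2=\int|\langle W,Xw\rangle|^2-|W|^2|Xw|^2\lqs0.$$
Let $w_2^\perp$ be the component of $w_2$ orthogonal to $Xw$ for the product $(\,,)$. By \eqref{first}, $(w_2,P)=(w_2^\perp,P)$. The Cauchy--Schwarz inequality gives $\|P\|\lqs\|w_2^\perp\|$, and then
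$$(w_2,P)\gqs-\|w_2^\perp\|^2=-\|w_2\|^2+|Q_\tau|^2/Q.$$
With \eqref{first} and \eqref{second} we conclude that
\begin{equation*}
F_{\tau\bar\tau}=\frac{y}{Q^2}\left(-\|w_2\|^2-Q_{\tau\bar\tau}+\frac{2|Q_\tau|^2}{Q}\right)\lqs0.\qedhere
\end{equation*}
\end{proof}

\subsection{The measure estimate}

\begin{prop}\label{weak}
Let $0\lqs D<4$ and let $q=k/n$ have $L(q)>0$. Let $0<\ee,\eta\lqs1$ and $0<y\lqs1/2$. Suppose that $\mathcal I$ is a family of balanced intervals, each satisfying
$$\delta(I)<\ee,\qquad\eta\lqs y\min(b,d)^2\lqs1.$$
Then their union has measure at most $C_1\ee/(\eta L(q)^2)$, for an absolute constant $C_1$.
\end{prop}
\begin{proof}
The family is finite. If $D=0$ we may perturb $(A,B)$ so that $0<D<4$, because a nonconstant holomorphic function is open. A small perturbation keeps the inequalities $\delta(I)<\ee$ and changes $L(q)$ as little as we please. So assume $0<D<4$.

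Take $r$ so small that the sections of Lemma \ref{test}, for all $I\in\mathcal I$, equal $z_*$ on $\partial\Sigma_r$. Shrinking $r$, we may also suppose that the straight loops with vector $(n,k)$ inside $\Sigma_r$ fill an area of at least $1/2$. Along each such loop any section travels a distance of at least $2\rho(m_q)=2nL(q)$. As $n^2+k^2\lqs2n^2$, the Cauchy--Schwarz inequality gives $Q(i)\gqs L(q)^2$.

Now let $\tau=x+iy$ with $x\in I\in\mathcal I$, and put $v=\min(b,d)$. Then
$$X=(c-d\tau)\,\partial_{(b,a)}+(b\tau-a)\,\partial_{(d,c)},$$
where
$$|c-d\tau|^2+|b\tau-a|^2\lqs2v^{-2}+5v^2y^2\lqs7y/\eta.$$
So Lemma \ref{test} gives $F(x+iy)\gqs\eta/(7C_0\ee)$.

A positive superharmonic function dominates the Poisson integral of its values on the line $\Im\tau=y$. At the point $i$ the Poisson kernel is at least $1/(4\pi)$ for $0\lqs x\lqs1$. Hence
$$\int_0^1F(x+iy)\,dx\lqs4\pi F(i)\lqs4\pi/L(q)^2,$$
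and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $D\notin[0,4]$ use Proposition \ref{dih}, and for $D=4$ use \eqref{four}. Let $0\lqs D<4$ and fix a rational $q$ with $L(q)>0$. By Lemmas \ref{dens} and \ref{near}, $\delta(I_n(\alpha))\to0$ for almost every $\alpha\in\zz$.

Fix $\ee$ and $\eta$. For small $y$ let $n=n(\alpha,y)$ be the largest index with $yv_n^2\lqs1$. Then $v_n\alpha$ is within $1/v_{n+1}<\sqrt y$ of an integer. Summing over the possible values of $v_n$, the set of $\alpha$ with $yv_n^2<\eta$ has measure at most $2\sqrt y\cdot\sqrt{\eta/y}=2\sqrt\eta$. So Proposition \ref{weak} gives
$$\bigl|\{\alpha : \delta(I_{n(\alpha,y)}(\alpha))<\ee\}\bigr|\lqs2\sqrt\eta+\frac{C_1\ee}{\eta L(q)^2}.$$
Almost every $\alpha\in\zz$ lies in this set for all small $y$. By Fatou's lemma the right side bounds $|\zz|$. Let $\ee\to0$ and then $\eta\to0$.
\end{proof}

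\section{Zero sets of full dimension}

In this section $D=0$, and the {\em norm} of a Farey interval means the Euclidean norm of its triple. Bowditch \cite{bo} and Ng and Tan \cite{nt} showed that a sufficiently small non-real label has a smaller neighbor. We need a version of this reduction that controls the denominators.

\begin{lemma}\label{red}
There is an $\ee_0>0$ such that every tree with $D=0$ and base norm $e\in(0,\ee_0]$ has a balanced interval of depth $\gqs2$, length $\gqs e^5$ and norm $\lqs0.9e$.
\end{lemma}
\begin{proof}
Suppose there are counterexamples $T_\nu$ with norms $e_\nu\to0$. Say that $\xi\in\C^3$ is {\em reached at cost $k$} if, along a subsequence, $T_\nu$ has a Farey interval with denominators $O(e_\nu^{-k})$ whose triple, divided by $e_\nu$, tends to $\xi$ up to order and signs. By \eqref{maps}, replacing these intervals by children preserves the property. So it suffices to reach a vector of norm $<0.9$ at cost $2$. By compactness and \eqref{mar}, some unit vector with $x^2+y^2+z^2=0$ is reached at cost $0$.

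We claim that if $(x,y,z)$ is reached at cost $k$, then for each real $t$ the vector
\begin{equation}\label{rot}
(x,\ y\cos tx+z\sin tx,\ z\cos tx-y\sin tx)
\end{equation}
is reached at cost $k+1$. Passing to children, assume that $x$ comes from the label $u$ of the mediant $p$. Let $y_j$, $j\in\Z$, be the labels on the two sides of $p$. Up to order, each $(u,y_{j-1},y_j)$ is the triple of a Farey interval with denominators $O((|j|+1)n_p)$. Also
$$\begin{pmatrix}y_{j-1}\\y_j\end{pmatrix}=M^j\begin{pmatrix}y_{-1}\\y_0\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\-1&u\end{pmatrix},\qquad M^4=1-2u\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(|u|^2).$$
If $j=4l$ with $2le_\nu\to\pm t$, then $M^j$ tends to a rotation through the complex angle $\pm tx$. A change of order or signs only reverses the angle, so the claim follows.

Order the initial unit vector so that $|x|\lqs|y|,|z|$. Then $|x|^2\lqs1/3$ and $yz\neq0$. Rotating about $y$ as in \eqref{rot} replaces $x$ by $x(t)=x\cos ty+z\sin ty$. Suppose this were real for all small $t$. Then $x$, $yz$ and $y^3z$ would be real, making $y,z$ both real or both imaginary. The first contradicts $x^2+y^2+z^2=0$. The second gives $x^2=|y|^2+|z|^2$, contradicting our ordering.

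So at cost $1$ we reach a vector $(x,y,z)$ with $x\notin\R$, $|x|^2<0.4$ and still $x^2+y^2+z^2=0$. The rotation \eqref{rot} multiplies $y\pm iz$ by $e^{\mp itx}$, and the product of these two numbers is $-x^2\neq0$. Choose $t$ so that both have modulus $|x|$. The new vector is reached at cost $2$ and has squared norm $2|x|^2<0.81$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dim}]
Take $\ee_0<1$ as in Lemma \ref{red}. The base triple is neither real nor dihedral, by \eqref{mar}, so $|\zz|=0$ by Theorem \ref{C}.

Fix $0<\sigma<1$ and let $\ee$ be small. Call a balanced interval {\em good} if its norm is at most $\ee$. Repeated use of Lemma \ref{red} gives a good interval $I_*$.

A step \eqref{maps} increases a norm $e$ by at most $e^2$. So for $N:=\lfloor1/(20\ee)\rfloor$ steps below a good interval, all norms stay at most $1.1\ee$. Put $k:=\lfloor N^{1/3}\rfloor$, and let $\mathcal C$ be the finite family of cylinders $I_k(\alpha)$ with $a_1,\dots,a_k\lqs k^2$. Each has depth at most $N$ and length at most $2^{1-k}$. By \eqref{tail} their total length is at least $1/2$.

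Let $I$ be good and $J\in\mathcal C$. The interval $\mu_I(J)$ is balanced with norm at most $1.1\ee$. Either it is good, or Lemma \ref{red} applies to it with $e>\ee$. In both cases, by \eqref{dis}, it contains a good interval $I_J$ with $|I_J|\gqs\ee^5|I||J|/4$. Therefore
\begin{equation}\label{mass}
\sum_{J\in\mathcal C}|I_J|^\sigma\gqs\frac{\ee^5}8\,2^{(k-1)(1-\sigma)}|I|^\sigma\gqs|I|^\sigma
\end{equation}
once $\ee$ is small enough, as $k$ has order $\ee^{-1/3}$. The $I_J$ have disjoint interiors, and $c\lqs|I_J|/|I|\lqs1/2$ for some $c=c(\ee)>0$.

Iterate this construction from $I_*$. The limit set lies in $\zz$ by Lemma \ref{up}. Put unit mass on it by sharing the mass of each $I$ among the $I_J$ in proportion to $|I_J|^\sigma$. By \eqref{mass}, each interval $I$ of the construction has mass at most $(|I|/|I_*|)^\sigma$. For $r<|I_*|$, the maximal intervals of the construction of length at most $r$ have length at least $cr$. Any interval of length $r$ meets at most $3/c$ of them, and so has mass $O(r^\sigma)$. By the mass distribution principle, $\zz$ has dimension at least $\sigma$.
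\end{proof}

\section{Further results}\label{s8}

\begin{proof}[Proof of Corollary \ref{real}]
By Theorem \ref{C}, almost every $\alpha$ is an irrational point of $\Omega$. Near it we have $m_q^2>\max(4,D)$ for all $q$, by \eqref{pos} and Lemma \ref{climb}. There every coefficient in \eqref{curv} has the sign of $4-D$, and the rationals are dense.
\end{proof}

The same argument recovers \cite[Thm.~1.1]{os} in full. For a rising or progressing tree, \eqref{rule} makes $\Phi$ real, and no side is contracting. The labels at $q\in(0,1)$ exceed $2$, and only finitely many lie below any bound \cite[Sect.~3.1]{os}. So $\Omega=(0,1)$ by Lemma \ref{dich}(ii). Finally $f,f'>0$ gives $m_q^2>D$, so all coefficients in \eqref{curv} have the sign of $4-D$.

\begin{proof}[Proof of Corollary \ref{ends}]
A point of $\mathbb P^1(\R)$ is an end invariant if it is a limit of distinct rationals whose simple closed curves have bounded traces \cite[Def.~1.1]{twz}. The circle is covered by three images of $[0,1]$ under $\SL(2,\Z)$, and on each of them the traces form a Markov tree. An irrational end invariant is a zero of $L$, by continuity. The converse holds by \eqref{pos} and Lemma \ref{dich}(ii). For a unitary or dihedral character all these traces are bounded, so every point is an end invariant. Otherwise apply Theorems \ref{C} and \ref{Dim}.
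\end{proof}

\begin{proof}[Proof of Corollary \ref{sturm}]
The traces of the transfer matrices over one period, for rational frequencies, form the Markov tree with base $(E,\,E(E-V)-2,\,E-V)$. It has $D=4+V^2$ and is not dihedral. If $\alpha$ is irrational and $E$ is in the spectrum of $H_{\alpha,V}$, then the labels at the convergents of $\alpha$ are bounded \cite{bist}. So $\alpha\in\zz$, and Theorem \ref{C} applies.
\end{proof}

\end{document}
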